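\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\usepackage[top=25mm,bottom=25mm,left=20mm,right=20mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\EE}{\mathfrak{E}(\mathbf{N})}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Dunkl analysis without root systems]{Lipschitz Spaces, Polynomial-Preserving Markov Semigroups, and Dunkl Analysis without Root Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

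\subjclass[2020]{primary: 42B35, 47D07; secondary: 33C52, 35B65, 35J10, 47G20}
\keywords{Dunkl Laplacian, Lipschitz spaces, Markov generators, Schauder estimates, Bernstein spaces.}

\begin{abstract}
The Lipschitz spaces defined by the heat semigroup of a Dunkl Laplacian are known to be the classical ones. We determine the reason for this phenomenon and its extent. Consider a homogeneous, uniformly elliptic Markov generator on $\R^N$ whose jumps do not increase the distance to the origin. We prove that its Lipschitz spaces of all orders are classical if and only if it maps polynomials to polynomials. No self-adjointness, invariant measure, or kernel estimate is assumed. If the jumps are given by finitely many orthogonal maps, these generators are exactly the operators given by Dunkl's formula, with a constant diffusion matrix and with \emph{arbitrary} mirrors and nonnegative multiplicities. In particular, the mirrors may generate an infinite group. For all generators satisfying the criterion, the semigroup maps bounded functions to entire functions, Schauder estimates of every order hold, harmonic functions are real analytic, and Liouville's theorem is valid. We also treat variable coefficients and Schr\"odinger perturbations. The main idea is that a H\"older estimate with a small exponent improves itself to analyticity when the semigroup preserves band-limited functions.
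\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and the state of the art}
The smoothness of a function can be read off from its heat extension. Let $X$ be the space of bounded uniformly continuous functions on $\R^N$, with the supremum norm, and put $S_\z f=f(\cdot+\z)+f(\cdot-\z)-2f$. For $\beta>0$ and $n=\lfloor\beta/2\rfloor+1$, the classical Lipschitz space $\Lambda^\beta$ consists of those $f\in X$ for which
\begin{equation}\label{eq:classical}
 [f]_\beta:=\sup_{\z\ne0}|\z|^{-\beta}\|S_\z^nf\|_\infty<\infty .
\end{equation}
Its norm is $\|f\|_{\Lambda^\beta}=\|f\|_\infty+[f]_\beta$. By a theorem of Taibleson \cite{Taibleson}, condition \eqref{eq:classical} is equivalent to $\|\partial_t^ne^{t\Delta}f\|_\infty\le Ct^{\beta/2-n}$.

In Dunkl theory \cite{Dunkl}, reflection terms are added to the Laplacian. For $\alpha\in\R^N$ with $|\alpha|^2=2$ and $b\in\R$, put $\ell(\x)=\langle\alpha,\x\rangle-b$. The reflection in the mirror $\{\ell=0\}$ is $\sigma(\x)=\x-\ell(\x)\alpha$, and we set
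\begin{equation}\label{eq:delta}
 \delta_{\alpha,b}f(\x)=\frac{\partial_\alpha f(\x)}{\ell(\x)}-\frac{f(\x)-f(\sigma(\x))}{\ell(\x)^2}
 =\int_0^1(1-s)(\partial_\alpha^2f)(\x-s\ell(\x)\alpha)\,ds .
\end{equation}
We write $\delta_\alpha=\delta_{\alpha,0}$. Given a root system $\mathcal R$ and a multiplicity function $k\ge0$ invariant under its reflection group, the Dunkl Laplacian is
\begin{equation}\label{eq:dunkl}
 \Delta_k=\Delta+\sum_{\alpha\in\mathcal R}k(\alpha)\delta_\alpha .
\end{equation}
The added terms are nonlocal, they have the same order as $\Delta$, and they need not be small. Nevertheless, the following is known.
\begin{enumerate}
\item[(a)] Dziuba\'nski and Hejna \cite{DzHL} proved that the Lipschitz spaces defined by $e^{t\Delta_k}$ are the classical ones for every $\beta>0$.
\item[(b)] Hejna-{\L}y\.zwa \cite{H} considered $-\Delta_k+V$, where $V$ is in the reverse H\"older class ${\rm RH}^q(dw)$ of the Dunkl measure and has critical radius $1/m$. She showed that its Lipschitz spaces are described by $\|fm^\beta\|_\infty+[f]_\beta$ when $0<\beta<2-\NN/q$ and $\beta\ne1$. Here $\NN=N+\sum_\alpha k(\alpha)$. The case $k=0$ is due to de Le\'on-Contreras and Torrea \cite{dLT}.
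\end{enumerate}
The root system is absent from the smoothness conditions in (a) and (b), but it is essential to the proofs. They use the decomposition of $\Delta_k$ into squares of commuting Dunkl operators, and heat kernel bounds derived from the Dunkl transform (see \cite{ADzH}). These tools are lost as soon as one mirror is slightly tilted. It is asked in \cite{H} how far the semigroup theory of Lipschitz spaces extends to perturbed operators. We study the following two forms of this question.
\begin{itemize}
\item \textit{Which property of $\Delta_k$ makes its regularity theory classical?}
\item \textit{Which other Markov generators have the classical Lipschitz spaces?}
\end{itemize}

The general theory of elliptic generators gives much less than (a). When no regularity of the coefficients is available, one has H\"older continuity with some small exponent. This is due to Krylov and Safonov \cite{KS} for diffusions and to Foondun \cite{Foondun} for diffusions with jumps. Generators that preserve polynomials are studied in probability because their moments can be computed \cite{CKT}; the Az\'ema martingales \cite{Emery} are early examples. We show that this algebraic property closes the gap between a small H\"older exponent and analyticity.

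\subsection{Main results}
We first describe the operators and their Lipschitz spaces.

\begin{definition}\label{def:class}
Let $\NN\ge N$. The class $\EE$ of \emph{elliptic generators} consists of the operators
\begin{equation}\label{eq:A}
 \A f(\x)=\tr\big(a(\x)\nabla^2f(\x)\big)+\int_{\R^N\setminus\{0\}}\big(f(\x+\z)-f(\x)-\langle\nabla f(\x),\z\rangle\big)\,d\mu_\x(\z),
\end{equation}
where, for every $\x$, the real symmetric matrix $a(\x)$ and the measure $\mu_\x\ge0$ satisfy
\begin{equation}\label{eq:elliptic}
 a(\x)\ge I,\qquad \tr a(\x)+\frac12\int|\z|^2\,d\mu_\x(\z)\le\NN .
\end{equation}
No regularity in $\x$ is assumed. We call $\A$ \emph{homogeneous} if $\A(f(r\,\cdot))=r^2(\A f)(r\,\cdot)$ for all $r>0$. We call it \emph{non-expanding} if every $\mu_\x$ is carried by $\{\z:|\x+\z|\le|\x|\}$.
\end{definition}

The Dunkl Laplacian is a homogeneous, non-expanding member of $\EE$, with $\NN$ its homogeneous dimension. On a mirror, $\delta_\alpha=\frac12\partial_\alpha^2$ is counted as part of the first term of \eqref{eq:A}.

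\begin{definition}\label{def:lip}
A \emph{heat semigroup} of $\A$ is a strongly continuous semigroup $H_t$ on $X$ whose generator extends $\A|_{C_b^\infty}$. For $\beta>0$ and $n=\lfloor\beta/2\rfloor+1$, the space $\Lambda^\beta_\A$ consists of those $f\in X$ for which $t\mapsto H_tf$ is $n$ times differentiable on $(0,\infty)$ and
\[
 [f]_{\beta,\A}:=\sup_{t>0}t^{n-\beta/2}\|\partial_t^nH_tf\|_\infty<\infty .
\]
\end{definition}

The \emph{Bernstein space} $\B_R$ consists of those $f\in X$ whose ordinary Fourier transform is supported in $\{|\xi|\le R\}$. Our main result is the following criterion.

\begin{theorem}\label{thm:main}
Let $\A\in\EE$ be homogeneous and non-expanding. The following conditions are equivalent.
\begin{enumerate}[(i)]
\item $\A$ has a heat semigroup, and $\Lambda^\beta_\A=\Lambda^\beta$ for every $\beta>0$.
\item $\A$ maps polynomials to polynomials.
\item $\A\B_R\subset\B_R$ for every $R>0$.
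\end{enumerate}
\end{theorem}

The necessity of (ii) is easy; the substance of the theorem is its sufficiency. The non-expansion hypothesis cannot be dropped (Remark~\ref{rem:expanding}). When there are finitely many jump maps, the criterion can be solved completely.

\begin{theorem}\label{thm:finite}
Let $\A\in\EE$ be homogeneous. Suppose that there is a finite set $F\subset O(N)$ such that every $\mu_\x$ is carried by $\{g\x-\x:g\in F\}$. Then condition {\rm(i)} holds if and only if
\begin{equation}\label{eq:form}
 \A=\tr(a\nabla^2)+\sum_{\alpha\in\mathcal S}k_\alpha\delta_\alpha
\end{equation}
for a constant matrix $a\ge I$, a finite set $\mathcal S$ of vectors of length $\sqrt2$, and constants $k_\alpha\ge0$.
\end{theorem}

Thus the Lipschitz property forces the jumps to be reflections and their rates to be inverse squares, as in Dunkl's formula. It imposes no relation among the mirrors or the multiplicities. Both theorems rest on the next one, which requires neither homogeneity nor non-expansion. Put
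\[
 E_R(f)=\inf_{g\in\B_R}\|f-g\|_\infty .
\]

\begin{theorem}\label{thm:quant}
Let $\A\in\EE$ satisfy $\A\B_R\subset\B_R$ for all $R>0$. Then $\A$ has a unique heat semigroup. It is positive, $H_t1=1$, and for $f\in X$ and $t,R>0$,
\begin{gather}
 \|\partial_t^jH_tf\|_\infty\le C_jt^{-j}\|f\|_\infty\qquad(j\ge0),\label{eq:time}\\
 E_R(H_tf)\le2e^{-ctR^2}E_R(f).\label{eq:key}
\end{gather}
The function $H_tf$ extends to an entire function on $\mathbb C^N$, and
\begin{equation}\label{eq:entire}
 |H_tf(\x+i\y)|\le Ce^{C|\y|^2/t}\|f\|_\infty .
\end{equation}
For every $\beta>0$, every $f\in X$, and every $u$ in the domain of the generator,
\begin{gather}
 [f]_\beta\le C[f]_{\beta,\A},\qquad [u]_{\beta+2}\le C[\A u]_\beta,\label{eq:regularity}\\
 [f]_{\beta,\A}\le C[f]_\beta .\label{eq:converse}
\end{gather}
The constants depend only on $N$, $\NN$, and on $j$ or $\beta$ where these appear.
\end{theorem}

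This covers any family of affine mirrors with finite total multiplicity. For such operators, a one-dimensional identity of R\"osler \cite{R99} makes the regularity estimates independent of the total multiplicity as well.

\begin{theorem}\label{thm:mirrors}
Let $\nu\ge0$ be a finite Borel measure on the set of pairs $(\alpha,b)$. Theorem~\ref{thm:quant} applies to
\[
 \Delta_\nu=\Delta+\int\delta_{\alpha,b}\,d\nu(\alpha,b),\qquad \NN=N+\|\nu\| .
\]
Moreover, $H_t=e^{t\Delta}Q_t$ with positive contractions $Q_t$. The constants in \eqref{eq:key}--\eqref{eq:regularity} can be chosen to depend only on $N$ and $\beta$.
\end{theorem}

\begin{corollary}\label{cor:schauder}
Let $\beta>0$ be a non-integer, and let
\[
 L=\tr(a(\x)\nabla^2)+\sum_{i=1}^{p}k_i(\x)\delta_{\alpha_i,b_i}+\langle v(\x),\nabla\rangle
\]
have real coefficients in $\Lambda^\beta$, with $a\ge I$ and $k_i\ge0$. Then $I-L:\Lambda^{\beta+2}\to\Lambda^\beta$ is an isomorphism.
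\end{corollary}

The method also has a local version. For $\Delta_k$, analytic regularity and the Liouville property were studied in \cite{MT} and \cite{GG}.

\begin{theorem}\label{thm:harmonic}
Let $\A$ satisfy the hypotheses and the equivalent conditions of Theorem~\ref{thm:main}. If $u\in C^2(B(0,r_0))$ and $\A u=0$ in $B(0,r_0)$, then $u$ is real analytic. If $r_0=\infty$ and $u$ has polynomial growth, then $u$ is a polynomial.
\end{theorem}

Finally, we add a potential. For a Borel function $V:\R^N\to[0,\infty)$, let $K_t$ be the Feynman--Kac semigroup of $\A-V$ (see Section~\ref{sec:potential}).

\begin{theorem}\label{thm:potential}
Let $\A$ be as in Theorem~\ref{thm:quant} and let $0<\beta<2$. Suppose that a Borel function $\rho=1/m:\R^N\to(0,\infty)$ satisfies
\begin{equation}\label{eq:rho}
 \rho(\y)\le C_0(\rho(\x)+|\x-\y|),\qquad
 \int_0^tH_s\big(V\rho^\beta\mathbf 1_{\{\rho>\sqrt t\}}\big)(\x)\,ds\le C_0t^{\beta/2}
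\end{equation}
for all $\x,\y$ and $t>0$. Then, for continuous $f$ with $\|fm^\beta\|_\infty<\infty$,
\[
 \|fm^\beta\|_\infty+\sup_{t>0}t^{1-\beta/2}\|\partial_tK_tf\|_\infty\ \sim\ \|fm^\beta\|_\infty+[f]_\beta ,
\]
with constants depending only on $N,\NN,\beta,C_0$. The time derivative is taken pointwise, and the left side is infinite if it does not exist.
\end{theorem}

The second condition in \eqref{eq:rho} holds for every $\A$ when $V\le Cm^2$. For $\A=\Delta_k$ and $V\in{\rm RH}^q(dw)$, both conditions hold when $0<\beta\le2-\NN/q$ (Remark~\ref{rem:RH}). So the norm equivalence in (b) is a special case.

Section~\ref{sec:prelim} collects elementary facts on generators and Bernstein spaces. Section~\ref{sec:holder} contains the H\"older estimate, and Section~\ref{sec:semigroup} constructs the semigroup and bounds its time derivatives. Theorem~\ref{thm:quant} is proved in Section~\ref{sec:equiv}, and Theorems~\ref{thm:main} and~\ref{thm:finite} in Section~\ref{sec:main}. The last three sections treat mirrors, harmonic functions, and potentials. The letters $C,c$ stand for positive constants whose values may vary, and $B_r=B(0,r)$.

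\section{Preliminaries}\label{sec:prelim}

\subsection{Basic properties of elliptic generators}
Let $\A\in\EE$. Then $\A f$ is defined for every $f\in C^2(\R^N)$ of at most quadratic growth. Write $\|\nabla^2f\|_\infty=\sup_{|e|=1}\|\partial_e^2f\|_\infty$. Taylor's formula and \eqref{eq:elliptic} give
\begin{equation}\label{eq:size}
 |\A f|\le\NN\|\nabla^2f\|_\infty,\qquad 2N\le\A(|\cdot-\x_0|^2)\le2\NN .
\end{equation}
If a real function $f$ has a global minimum at $\x$, then the integrand in \eqref{eq:A} is nonnegative and $\nabla^2f(\x)\ge0$. Hence
\begin{equation}\label{eq:min}
 \A f(\x)\ge\Delta f(\x)\ge0 .
\end{equation}
For real $q$ and convex $\Phi\in C^2(\R)$, the inequality $\Phi(s')-\Phi(s)\ge\Phi'(s)(s'-s)$ gives
\begin{equation}\label{eq:convex}
 \A(\Phi(q))\ge\Phi'(q)\A q+\Phi''(q)|\nabla q|^2 .
\end{equation}
If $v(\x)=u(\x_0+r\x)$, then $r^2(\A u)(\x_0+r\x)=\A'v(\x)$ with $\A'\in\EE$. We use this rescaling freely and denote the new operator by $\A$ again. It preserves condition (iii) of Theorem~\ref{thm:main}.

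Suppose that $\A$ is non-expanding. Then $\A f$ on $B_r$ depends only on $f|_{B_r}$, so $\A$ acts on $C^2(B_r)$. In the first bound of \eqref{eq:size} at a point $\x$, the supremum may be restricted to $\{|\y|\le|\x|\}$. Also, \eqref{eq:min} holds at a minimum point of $f|_{B_r}$. Applying this to $\pm f-\varepsilon|\x|^2$ and letting $\varepsilon\to0$, we obtain, for real $f\in C^2(B_r)\cap C(\overline{B_r})$,
\begin{equation}\label{eq:ballmax}
 \A f=0\text{ in }B_r\quad\Longrightarrow\quad \sup_{B_r}|f|=\max_{\partial B_r}|f| .
\end{equation}

\subsection{Bernstein spaces}
Each $\B_R$ is a closed subspace of $X$. It contains the constants and is invariant under complex conjugation. The union $\B=\bigcup_R\B_R$ is dense in $X$. We use the following classical results of Bernstein, Paley--Wiener, Jackson and Zygmund; see \cite[Chapters 3 and 5]{Nik}.

\begin{lemma}\label{lem:bernstein}
\begin{enumerate}[(A)]
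\item A function $g\in X$ belongs to $\B_R$ if and only if it has an entire extension with $|g(\x+i\y)|\le e^{R|\y|}\|g\|_\infty$. In that case $\partial_eg\in\B_R$ and $\|\partial_eg\|_\infty\le R|e|\,\|g\|_\infty$.
\item If $f\in X$, $0<\theta\le1$ and $|f(\x)-f(\y)|\le M|\x-\y|^\theta$, then $E_R(f)\le C_NMR^{-\theta}$.
\item For $\beta>0$ and $f\in X$, we have $[f]_\beta\sim\sup_{R>0}R^\beta E_R(f)$, with constants depending only on $N$ and $\beta$.
\end{enumerate}
\end{lemma}

\section{H\"older estimates for elliptic generators}\label{sec:holder}

In this section $\A\in\EE$ is arbitrary. An estimate of the type we need was obtained probabilistically by Foondun \cite{Foondun}. We require it at all scales, with a right-hand side and with singular jump measures, so we include a proof. It uses the sliding paraboloids of Cabr\'e \cite{Cabre} and Savin \cite{Savin}. In the first two lemmas, $u\in C^2(\R^N)$ is nonnegative and has at most quadratic growth.

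\begin{lemma}\label{lem:measure}
There are $M_0>1$ and $c>0$ with the following property. If $\A u\le1$ in $B_2$ and $u\le1$ at some point of $B_1$, then $|\{u\le2M_0\}\cap B_{1/4}|\ge c$.
\end{lemma}

\begin{proof}
Let $r=1/16$ and $\psi(\x)=e^{p(4-|\x|^2)}-1$. By \eqref{eq:size} and \eqref{eq:convex},
\[
 \A\psi(\x)\ge e^{p(4-|\x|^2)}(4p^2|\x|^2-2p\NN).
\]
Fix $p\ge1$ so large that this exceeds $1$ for $r\le|\x|\le2$. The function $u-\psi$ is negative somewhere in $B_1$ and nonnegative outside $B_2$. So it has a negative global minimum at a point $\x_1\in B_2$. There $\A\psi\le\A u\le1$ by \eqref{eq:min}. Hence $|\x_1|<r$ and $u(\x_1)\le M_0:=e^{4p}$.

Put $K=M_0/r^2$. Let $\Gamma$ be the set of global minimum points of the functions $w_\y=u+K|\cdot-\y|^2$ with $|\y-\x_1|\le r$. If $\x$ minimizes $w_\y$, then $w_\y(\x)\le w_\y(\x_1)\le2M_0$. Thus $u(\x)\le2M_0$ and $|\x-\y|\le\sqrt2\,r$. It follows that $\Gamma$ is a compact subset of $\{u\le2M_0\}\cap B_{1/4}$.

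At such a point, $\y=T(\x):=\x+\nabla u(\x)/(2K)$. The matrix $T'(\x)=\nabla^2w_\y(\x)/(2K)$ is nonnegative. By \eqref{eq:min} and \eqref{eq:size}, its trace is at most $\A w_\y(\x)/(2K)\le\NN+1$. The area formula now gives $|B_r|\le|T(\Gamma)|\le(\NN+1)^N|\Gamma|$.
\end{proof}

\begin{lemma}\label{lem:growth}
There is $\eta\in(0,1)$ with the following property. If $\A u\le\eta$ in $B_9$ and $|\{u\ge1\}\cap B_1|\ge|B_1|/2$, then $u\ge\eta$ in $B_1$.
\end{lemma}

\begin{proof}
Suppose first that $\A u\le1$ in $B_9$ and that $u\le1$ somewhere in $B_1$. Let $M=32M_0$ and $F_j=\{u\le M^j\}$ for $j\ge0$. Take $\x\in B_1\setminus F_j$ and put $r=\operatorname{dist}(\x,F_j)\in(0,2)$. The set $B(\x,r)\cap B_1$ contains a ball $B(\x',r/2)$, and $B(\x',2r)$ meets $F_j$. Lemma~\ref{lem:measure}, applied to $u(\x'+2r\,\cdot)/(16M^j)$, gives
\[
 |B(\x,r)\cap B_1\cap(F_{j+1}\setminus F_j)|\ge c|B(\x,r)| .
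\]
By Vitali's covering lemma, $|B_1\cap(F_{j+1}\setminus F_j)|\ge c'|B_1\setminus F_j|$. Therefore $|B_1\setminus F_j|\le(1-c')^j|B_1|$.

Fix $j$ with $(1-c')^j<1/2$ and put $\eta=M^{-j}/2$. Let $u$ be as in the statement. If $u<\eta$ somewhere in $B_1$, the preceding bound for $u/\eta$ gives $|\{u>1/2\}\cap B_1|<|B_1|/2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:holder}
There are $\theta\in(0,1)$ and $C>0$, depending only on $N$ and $\NN$, such that for every bounded $u\in C^2(\R^N)$, all $\x,\x_0\in\R^N$ and all $r>0$,
\[
 |u(\x)-u(\x_0)|\le C\Big(\frac{|\x-\x_0|}{r}\Big)^\theta\Big(\|u\|_\infty+r^2\sup_{B(\x_0,r)}|\A u|\Big).
\]
\end{lemma}

\begin{proof}
Put $\varepsilon=\eta/(4\NN)$ and $\tau^2=\varepsilon(1-\eta/2)/(\eta+\varepsilon)$. Consider a real function $v\in C^2(\R^N)$ such that
\begin{equation}\label{eq:iterate}
 |v(\x)|\le1+\varepsilon|\x|^2\text{ on }\R^N,\qquad |\A v|\le\eta/2\text{ in }B_9 .
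\end{equation}
After changing the sign of $v$ if necessary, $v\ge0$ on at least half of $B_1$. Lemma~\ref{lem:growth} applies to $v+1+\varepsilon|\x|^2$ and gives $v\ge-1+\eta-\varepsilon|\x|^2$ in $B_1$. Together with \eqref{eq:iterate}, this yields
\[
 |v(\x)-\eta/2|\le1-\eta/2+(\eta+\varepsilon)|\x|^2\qquad\text{for all }\x\in\R^N .
\]
Hence $(v(\tau\,\cdot)-\eta/2)/(1-\eta/2)$ again satisfies \eqref{eq:iterate}, for a rescaled operator. By induction, the oscillation of $v$ on $B_{\tau^j}$ is at most $4(1-\eta/2)^j$.

Apply this to the real and imaginary parts of $u(\x_0+r\,\cdot/9)$, divided by $\|u\|_\infty+2\eta^{-1}r^2\sup_{B(\x_0,r)}|\A u|$. This proves the lemma for $|\x-\x_0|<r/9$. For other $\x$ it is trivial.
\end{proof}

\section{The heat semigroup and its time derivatives}\label{sec:semigroup}

In this section and the next, $\A\in\EE$ preserves every $\B_R$. By \eqref{eq:size} and Lemma~\ref{lem:bernstein}(A),
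\begin{equation}\label{eq:Abounded}
 \|\A g\|_\infty\le\NN R^2\|g\|_\infty\qquad(g\in\B_R).
\end{equation}

\begin{lemma}\label{lem:generation}
The operator $\A$ has a unique heat semigroup. It consists of positive contractions, $H_t1=1$, and $H_t\B_R\subset\B_R$. Its generator, still denoted by $\A$, has the core $\B$. The domain of the generator contains every $f\in C^2$ with $f,\nabla f,\nabla^2f$ in $X$, and \eqref{eq:A} holds for such $f$.
\end{lemma}

\begin{proof}
By \eqref{eq:Abounded}, the exponential series defines $H_t=e^{t\A}$ on each $\B_R$, and $H_t1=1$. Let $0\le g\in\B_R$ and $\varepsilon>0$. The function
\[
 w(\x,t)=H_tg(\x)+\varepsilon\big(|\x|^2+(2\NN+1)t\big)
\]
satisfies $\partial_tw-\A w\ge\varepsilon$. If it took a negative value on $\R^N\times[0,T]$, it would attain a negative minimum there at some $t>0$. At that point $\partial_tw\le0\le\A w$, which is impossible. So $H_t$ is positive on $\B$, and therefore contractive. By density, it extends to a strongly continuous semigroup of positive contractions on $X$.

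The dense invariant subspace $\B$ is a core. Any $f$ as in the statement is a limit in $C^2_b$ of its convolutions with a band-limited approximate identity. By \eqref{eq:size}, such an $f$ lies in the domain and \eqref{eq:A} holds. Finally, any heat semigroup of $\A$ agrees with $e^{t\A}$ on $\B$, by uniqueness for the abstract Cauchy problem.
\end{proof}

Self-adjointness is not available, so we deduce analyticity in time from the H\"older estimate.

\begin{lemma}\label{lem:resolvent}
For $\operatorname{Re}\lambda>0$ we have $\|(\lambda-\A)^{-1}\|\le C/|\lambda|$. Consequently, \eqref{eq:time} holds.
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:imaginary}
 |\tau|\,\|u\|_\infty\le C\|(\A-i\tau)u\|_\infty\qquad(u\in\B,\ \tau\in\R).
\end{equation}
By rescaling, we may assume that $\tau=\pm1$ and $\|u\|_\infty=1$. We must bound $\varepsilon=\|(\A-i\tau)u\|_\infty$ from below, and we may assume that $\varepsilon\le1$. Integrating $\partial_t(e^{-i\tau t}H_tu)$ over $[0,\pi]$ gives
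\[
 \|H_\pi u+u\|_\infty\le\pi\varepsilon .
\]
Take $\x_0$ with $|u(\x_0)|\ge1/2$, and multiply $u$ by a unimodular constant so that $u(\x_0)>0$. Since $\|\A u\|_\infty\le2$, Lemma~\ref{lem:holder} provides $r=r(N,\NN)>0$ such that $\operatorname{Re}u\ge0$ on $B(\x_0,r)$. Therefore
\[
 1+\operatorname{Re}u\ge\psi:=q_+^3,\qquad\text{where }q(\x)=1-|\x-\x_0|^2/r^2 .
\]
By \eqref{eq:convex},
\[
 \A\psi\ge r^{-2}q_+\big(24(1-q_+)-6\NN q_+\big)\ge-K\psi
\]
with $K=K(N,\NN)$, because the bracket is positive for small $q_+$. Thus $e^{Kt}H_t\psi$ is nondecreasing in $t$, and
\[
 e^{-K\pi}\le H_\pi\psi(\x_0)\le1+\operatorname{Re}H_\pi u(\x_0)\le1-|u(\x_0)|+\pi\varepsilon .
\]
Letting $|u(\x_0)|\to1$, we get $\varepsilon\ge e^{-K\pi}/\pi$. This proves \eqref{eq:imaginary}, which extends from the core to the whole domain.

Let $\lambda=s+i\tau$ with $s>0$. Contractivity gives $s\|u\|_\infty\le\|(\lambda-\A)u\|_\infty$. Then \eqref{eq:imaginary} gives $|\tau|\,\|u\|_\infty\le2C\|(\lambda-\A)u\|_\infty$, and the resolvent bound follows. This bound implies that $H_t$ is a bounded analytic semigroup, with constants in \eqref{eq:time} depending only on $C$ and $j$; see \cite[Section 3.7]{ABHN}.
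\end{proof}

\section{Equivalence of Lipschitz spaces}\label{sec:equiv}

\subsection{Self-improvement of the H\"older estimate}
Since $H_t$ preserves $\B_R$, it acts on the quotient $X/\B_R$, whose norm is $E_R$. A H\"older estimate with any exponent makes this action a strict contraction, and a strict contraction can be iterated.

\begin{lemma}\label{lem:key}
Suppose that for some $0<\theta\le1$ and $M>0$,
\begin{equation}\label{eq:Hholder}
 |H_tf(\x)-H_tf(\y)|\le M\big(|\x-\y|/\sqrt t\big)^\theta\|f\|_\infty\qquad(f\in X,\ t>0).
\end{equation}
Then \eqref{eq:key} and \eqref{eq:entire} hold, with constants depending only on $N,\theta,M$.
\end{lemma}

\begin{proof}
Let $g\in\B_R$. Then $H_tg\in\B_R$, so Lemma~\ref{lem:bernstein}(B) gives
\[
 E_R(H_tf)=E_R(H_t(f-g))\le C_NM(R\sqrt t)^{-\theta}\|f-g\|_\infty .
\]
Take the infimum over $g$. We obtain $E_R(H_tf)\le\frac12E_R(f)$ for $t=C_1R^{-2}$, where $C_1=(2C_NM)^{2/\theta}$. In the same way, contractivity gives $E_R(H_sf)\le E_R(f)$ for all $s\ge0$. By the semigroup property,
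\[
 E_R(H_tf)\le2^{-\lfloor tR^2/C_1\rfloor}E_R(f)\qquad(t>0),
\]
which is \eqref{eq:key}.

For $j\ge1$, choose $g_j\in\B_{j/\sqrt t}$ with $\|H_tf-g_j\|_\infty\le3e^{-cj^2}\|f\|_\infty$, and put $g_0=0$. Then $H_tf=\sum_{j\ge0}(g_{j+1}-g_j)$. By Lemma~\ref{lem:bernstein}(A), at the point $\x+i\y$ this series is dominated by
\[
 6\|f\|_\infty\sum_{j\ge0}e^{-cj^2+(j+1)|\y|/\sqrt t}\le Ce^{C|\y|^2/t}\|f\|_\infty .
\]
So it converges locally uniformly on $\mathbb C^N$, and \eqref{eq:entire} follows.
\end{proof}

\subsection{The two inclusions}

\begin{lemma}\label{lem:lower}
If \eqref{eq:key} holds, then so does \eqref{eq:regularity}, with a constant depending only on $N,\beta,c$.
\end{lemma}

\begin{proof}
For $0<\varepsilon<T$, Taylor's formula gives
\[
 H_\varepsilon f=\sum_{j=0}^{n-1}\frac{(\varepsilon-T)^j}{j!}\A^jH_Tf+\frac{(-1)^n}{(n-1)!}\int_\varepsilon^T(t-\varepsilon)^{n-1}\A^nH_tf\,dt .
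\]
We apply the seminorm $E_R$ to both sides. By \eqref{eq:key},
\[
 E_R(\A^jH_tf)\le2e^{-ctR^2/2}\|\A^jH_{t/2}f\|_\infty .
\]
In view of \eqref{eq:time}, the finite sum contributes nothing as $T\to\infty$. Letting also $\varepsilon\to0$, we find
\[
 E_R(f)\le C[f]_{\beta,\A}\int_0^\infty t^{\beta/2-1}e^{-ctR^2/2}\,dt=C'R^{-\beta}[f]_{\beta,\A}.
\]
Similarly, the identity $u=H_Tu-\int_0^TH_t\A u\,dt$ gives $E_R(u)\le2c^{-1}R^{-2}E_R(\A u)$. Both inequalities in \eqref{eq:regularity} now follow from Lemma~\ref{lem:bernstein}(C).
\end{proof}

\begin{lemma}\label{lem:upper}
Inequality \eqref{eq:converse} holds.
\end{lemma}

\begin{proof}
Let $[f]_\beta\le1$. For $j\in\mathbb Z$, choose $g_j\in\B_{2^j}$ with $\|f-g_j\|_\infty\le2E_{2^j}(f)\le C2^{-j\beta}$. Since $\|g_j\|_\infty\le3\|f\|_\infty$, \eqref{eq:Abounded} shows that $\A^ng_j\to0$ as $j\to-\infty$. As $2n>\beta$, for every $J\in\mathbb Z$ we get
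\[
 \|\A^ng_J\|_\infty\le\sum_{j\le J}\|\A^n(g_j-g_{j-1})\|_\infty\le C\sum_{j\le J}2^{j(2n-\beta)}\le C2^{J(2n-\beta)} .
\]
Choose $J$ with $2^J\le t^{-1/2}<2^{J+1}$. By \eqref{eq:time},
\[
 \|\partial_t^nH_tf\|_\infty\le\|\A^ng_J\|_\infty+Ct^{-n}\|f-g_J\|_\infty\le Ct^{\beta/2-n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quant}]
The semigroup and \eqref{eq:time} are given by Lemmas~\ref{lem:generation} and~\ref{lem:resolvent}. For $f\in\B$, apply Lemma~\ref{lem:holder} to $u=H_tf$ with $r=\sqrt t$. Since $t\|\A H_tf\|_\infty\le C\|f\|_\infty$, we obtain \eqref{eq:Hholder}, and by density it holds for all $f\in X$. Lemmas~\ref{lem:key}, \ref{lem:lower} and~\ref{lem:upper} give the remaining assertions.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:finite}}\label{sec:main}

\subsection{From polynomials to Bernstein spaces}

\begin{lemma}\label{lem:poly}
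Let $\A\in\EE$ be homogeneous and non-expanding. If $\A$ maps polynomials to polynomials, then $\A\B_R\subset\B_R$ for every $R>0$.
\end{lemma}

\begin{proof}
Let $f\in\B_R$ be real with $\|f\|_\infty\le1$. Expand it in homogeneous Taylor polynomials, $f=\sum_jf_j$. Then $\partial_e^2f_{j+2}$ is the Taylor term of degree $j$ of $\partial_e^2f$. So Lemma~\ref{lem:bernstein}(A) gives $|\partial_e^2f_{j+2}(\y)|\le R^{j+2}|\y|^j/j!$ for $|e|=1$.

By assumption, $p_j=\A f_{j+2}$ is a homogeneous polynomial of degree $j$. The local form of \eqref{eq:size} gives
\[
 |p_j(\x)|\le\NN R^2\,\frac{(R|\x|)^j}{j!}\quad(\x\in\R^N),\qquad g:=\A f=\sum_{j\ge0}p_j .
\]
By a theorem of Banach \cite{Banach}, a real homogeneous polynomial on a Euclidean space has the same norm as its symmetric multilinear form. The binomial formula therefore gives $|p_j(\x+i\y)|\le\NN R^{2+j}(|\x|+|\y|)^j/j!$. Hence $g$ is entire, and
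\[
 |g(\x+i\y)|\le\NN R^2e^{R(|\x|+|\y|)} .
\]
Moreover, $g$ is bounded on $\R^N$ by \eqref{eq:size}.

For fixed $\x,\y\in\R^N$, put $G(\zeta)=e^{iR|\y|\zeta}g(\x+\zeta\y)$. This function is of exponential type, and it is bounded on the real axis and on the positive imaginary axis. By the Phragm\'en--Lindel\"of theorem in two quadrants, it is bounded in the upper half-plane. Consequently $|G(i)|\le\sup_\R|G|$, which gives $|g(\x+i\y)|\le e^{R|\y|}\|g\|_\infty$. Cauchy's estimates show that $g\in X$, and so $g\in\B_R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:poly} gives (ii)$\Rightarrow$(iii), and Theorem~\ref{thm:quant} gives (iii)$\Rightarrow$(i).

Assume (i). If $f$ is in the domain of the generator, then $\partial_tH_tf=H_t\A f$. Hence
\begin{equation}\label{eq:shift}
 f\in\Lambda_\A^{\beta+2}\iff\A f\in\Lambda_\A^\beta .
\end{equation}
For $f\in C_c^\infty$, it follows that $\A f\in\Lambda^\beta$ for every $\beta$, so $\A f$ is smooth. By non-expansion, $\A$ maps $C^\infty(\R^N)$ into itself. If $p$ is a homogeneous polynomial of degree $j\ge2$, then $\A p$ is smooth on $\R^N$ and positively homogeneous of degree $j-2$. Such a function is a polynomial. Since $\A$ annihilates affine functions, (ii) follows.
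\end{proof}

\subsection{Finitely many jumps}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The operator $\A$ is non-expanding, so Theorem~\ref{thm:main} applies. By \eqref{eq:delta}, every operator of the form \eqref{eq:form} preserves polynomials, and hence satisfies (i).

Conversely, assume (i), so that $\A$ preserves polynomials. We may suppose that $I\notin F$. Choose $\xi\in\R^N$ such that the linear form $\x\mapsto\langle g\x-g'\x,\xi\rangle$ is nonzero for all distinct $g,g'\in F\cup\{I\}$. Let $\Omega$ be the complement of the zero sets of these forms. For $\x\in\Omega$ and $g\in F$, put $\kappa_g(\x)=\mu_\x(\{g\x-\x\})$.

Fix $g\in F$ and consider
\[
 P_\x(\y)=\langle\y-\x,\xi\rangle^3\prod_{g'\in F\setminus\{g\}}\langle\y-g'\x,\xi\rangle .
\]
This polynomial vanishes to third order at $\x$, and it vanishes at each $g'\x$ with $g'\ne g$. Therefore
\[
 (\A P_\x)(\x)=\kappa_g(\x)P_\x(g\x)\qquad(\x\in\Omega).
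\]
Now $P_\x(\y)$ is a homogeneous polynomial in $(\x,\y)$ of degree $d=|F|+2$. So the left side is a homogeneous polynomial in $\x$ of degree $d-2$, while $P_\x(g\x)$ is a product of $d$ nonzero real linear forms.

Suppose that $\kappa_g\not\equiv0$, and write $\kappa_g=p/q$ in lowest terms. Then $q$ is a product of real linear forms, and $\deg q=\deg p+2$. Let a linear form $\ell$ divide $q$ exactly $j\ge1$ times. Near a generic point of $\{\ell=0\}$ we have $\kappa_g\sim|\ell|^{-j}$. On the other hand, \eqref{eq:elliptic} gives
\[
 \kappa_g(\x)|g\x-\x|^2\le2\NN .
\]
Hence $g$ fixes $\{\ell=0\}$ pointwise, so it is the reflection in this hyperplane. Then $|g\x-\x|\sim|\ell(\x)|$, and so $j\le2$. Since $g$ determines $\ell$ up to a constant factor, $\deg q\le2$. We conclude that $p$ is constant and that $\kappa_g(\x)=k_\alpha/\langle\alpha,\x\rangle^2$, where $k_\alpha>0$ and $\alpha$ is a normal to the mirror with $|\alpha|^2=2$.

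Thus $\A-\sum_\alpha k_\alpha\delta_\alpha=\tr(a(\x)\nabla^2)$ on $\Omega$. The left side sends quadratic forms to constants, so $a$ is constant on $\Omega$. Both sides of \eqref{eq:form} map smooth functions to smooth functions, and $\Omega$ is dense. Hence \eqref{eq:form} holds everywhere.
\end{proof}

\subsection{Two examples}

\begin{remark}\label{rem:expanding}
Without non-expansion, (ii) does not imply (i). On $\R$, let
\[
 \A f(x)=f''(x)+\frac{12}{5}\cdot\frac{f(-2x)-f(x)+3xf'(x)}{x^2},
\]
extended by continuity to $x=0$. This is a homogeneous elliptic generator that preserves polynomials. For $u(x)=x^3|x|$ we have
\[
 x^2\A u=\Big(12+\frac{12}5(-16-1+12)\Big)u=0 .
\]
Let $\chi\in C_c^\infty$ equal $1$ near $0$. Then $\A(\chi u)\in C_c^\infty$. By mollification and \eqref{eq:size}, $\chi u$ is in the domain of the generator of any heat semigroup of $\A$. If (i) held, \eqref{eq:shift} would make $\chi u$ smooth. But $u\notin C^4$.
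\end{remark}

\begin{remark}\label{rem:more}
Theorem~\ref{thm:main} covers more than the operators $\Delta_\nu$. Let $N\ge2$, and let $\nu\ne0$ be rotation invariant and carried by $\{b=0\}$. From a unit vector $\x$, the operator $\Delta_\nu$ jumps to the unit sphere with density $c|\x-\y|^{-N}\ge c2^{-N}$. Let $Y\ne0$ be a real spherical harmonic of degree $4$, and put
\[
 Pf(\x)=|\x|^{-2}\int_{S^{N-1}}f(|\x|\omega)Y(\omega)\,d\omega,\qquad Pf(0)=0 .
\]
The operator $P$ preserves polynomials and annihilates those of degree at most $2$. For small $\varepsilon\ne0$, the operator $\Delta_\nu+\varepsilon P$ is therefore a homogeneous, non-expanding elliptic generator satisfying (ii). Its jump density is not symmetric in $\x$ and $\y$, whereas every mixture of the $\delta_\alpha$ has a symmetric jump kernel.
\end{remark}

\section{Proofs of Theorem \ref{thm:mirrors} and Corollary \ref{cor:schauder}}

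For polynomials, the next identity is due to R\"osler \cite[proof of Proposition 3.1]{R99}. She used it to prove the positivity of $e^{-\Delta/2}e^{\Delta_k/2}$. The factorization in Theorem~\ref{thm:mirrors} adapts her argument, which makes no use of the root system at this point.

\begin{lemma}\label{lem:rosler}
Let $\delta f(x)=f'(x)/x-(f(x)-f(-x))/(2x^2)$ on $\R$. For $g\in C_b^\infty(\R)$ and $t>0$,
\[
 2t\,\delta e^{t\partial^2}g=e^{t\partial^2}(M_tg-g),\qquad
 M_tg(x)=\frac1{4t}\int_{|y|>|x|}|x+y|\,e^{(x^2-y^2)/4t}g(y)\,dy .
\]
Moreover, $M_t1=1$.
\end{lemma}

\begin{proof}
The last claim follows by direct integration. Put $Z=x-2t\partial$ and $\check g(x)=g(-x)$. We have $x\,e^{t\partial^2}=e^{t\partial^2}Z$. After multiplication by $x^2$, the identity therefore reduces to
\[
 Z^2M_tg=Z(xg)-t(g-\check g).
\]
Let $\phi=e^{-x^2/4t}$ and $G=\phi g$. Since $\phi Zh=-2t(\phi h)'$, the last equation says that $W=4t\phi M_tg$ satisfies $W''=-2(xG)'-G+\check G$. This follows by differentiating twice the formula
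\[
 W(x)=\int_x^\infty(x+y)G(y)\,dy-\int_{-\infty}^{-x}(x+y)G(y)\,dy .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mirrors}]
Off its mirror, $\delta_{\alpha,b}$ is a compensated jump of size $-\ell(\x)\alpha$ at rate $\ell(\x)^{-2}$. On the mirror it equals $\frac12\partial_\alpha^2$. Hence $\Delta_\nu\in\mathfrak E(N+\|\nu\|)$.

For $0\le s\le1$, the affine map $\x\mapsto\x-s\ell(\x)\alpha$ has a linear part of norm at most $1$. So, if $f\in\B_R$, the integrand in \eqref{eq:delta} is entire in $\x$, and at $\x+i\y$ it is bounded by $2R^2e^{R|\y|}\|f\|_\infty$. Integrating in $s$ and $\nu$, and using the Paley--Wiener theorem, we see that $J=\Delta_\nu-\Delta$ preserves $\B_R$. Thus Theorem~\ref{thm:quant} applies.

On $\B_R$ the operators $\Delta$ and $J$ are bounded. So $Q_t=e^{-t\Delta}H_t$ is defined there, and
\[
 \partial_tQ_t=J_tQ_t,\qquad Q_0=I,\qquad\text{where }J_t=e^{-t\Delta}Je^{t\Delta}.
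\]
Apply Lemma~\ref{lem:rosler} in the coordinate normal to each mirror, and integrate with respect to $\nu$. Since $e^{t\Delta}$ is injective on $L^\infty$, it follows that $J_t+\|\nu\|/(2t)$ preserves positivity on $\B_R$.

For $\varepsilon>0$, let $U_\varepsilon$ solve $U_\varepsilon'=J_tU_\varepsilon$ with $U_\varepsilon(\varepsilon)=I$. The Picard series for $(t/\varepsilon)^{\|\nu\|/2}U_\varepsilon(t)$, $t\ge\varepsilon$, consists of positive operators. Since $J_t$ is norm continuous on $[0,\infty)$, we have $U_\varepsilon(t)\to Q_t$ as $\varepsilon\to0$. So $Q_t$ is positive. Also $Q_t1=1$, and hence $Q_t$ extends to a positive contraction on $X$.

The factorization $H_t=e^{t\Delta}Q_t$ gives \eqref{eq:Hholder} with $\theta=M=1$. Lemmas~\ref{lem:key} and~\ref{lem:lower} now yield constants independent of $\nu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:schauder}]
We freeze the coefficients. Let $u\in\Lambda^{\beta+2}$, and fix $\beta'$ with $\max(\beta+1,\lfloor\beta\rfloor+2)<\beta'<\beta+2$. For $\x_0\in\R^N$ and $0<r<1$, let $\chi$ be a standard cutoff equal to $1$ on $B(\x_0,r)$ and supported in $B(\x_0,2r)$. Let $L_0$ be obtained from $L$ by dropping the drift and evaluating $a$ and the $k_i$ at $\x_0$.

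The operator $L_0$ preserves every $\B_R$. So Theorem~\ref{thm:quant} gives, uniformly in $\x_0$,
\[
 \|\chi u\|_{\Lambda^{\beta+2}}\le C\big\|\chi Lu+\chi(L_0-L)u+[L_0,\chi]u\big\|_{\Lambda^\beta}+\|u\|_\infty .
\]
By \eqref{eq:delta}, each $\delta_{\alpha,b}$ is bounded from $\Lambda^{\beta+2}$ to $\Lambda^\beta$ and from $C_b^2$ to $L^\infty$. We use the product estimate $\|gh\|_{\Lambda^\beta}\le C(\|g\|_\infty\|h\|_{\Lambda^\beta}+\|g\|_{\Lambda^\beta}\|h\|_\infty)$ and obtain
\[
 \|\chi(L_0-L)u\|_{\Lambda^\beta}\le Cr^{\min(\beta,1)}\|u\|_{\Lambda^{\beta+2}}+C_r\|u\|_{\Lambda^{\beta'}} .
\]
The commutator has order one. Indeed,
\[
 [\delta_{\alpha,b},\chi]u=u\,\delta_{\alpha,b}\chi+(D\chi)(Du),\qquad
 Du=\frac{u-u\circ\sigma}{\ell}=\int_0^1(\partial_\alpha u)(\x-s\ell(\x)\alpha)\,ds .
\]
So $\|[L_0,\chi]u\|_{\Lambda^\beta}\le C_r\|u\|_{\Lambda^{\beta'}}$. Furthermore,
\[
 \|u\|_{\Lambda^{\beta+2}}\le C\sup_{\x_0}\|\chi u\|_{\Lambda^{\beta+2}}+C_r\|u\|_{\Lambda^{\beta'}} .
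\]
Choose $r$ small, and then absorb $\|u\|_{\Lambda^{\beta'}}$ by interpolation. This gives
\[
 \|u\|_{\Lambda^{\beta+2}}\le C\big(\|(I-L)u\|_{\Lambda^\beta}+\|u\|_\infty\big).
\]
For real $u$, the minimum principle applied to $\pm u+\varepsilon(1+|\x|^2)^{1/2}$ gives $\|u\|_\infty\le\|(I-L)u\|_\infty$. These estimates are uniform for the operators $(1-s)\Delta+sL$, $0\le s\le1$. Since $I-\Delta$ is an isomorphism, the method of continuity completes the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:harmonic}}

We repeat the argument of Lemma~\ref{lem:key}, with harmonic polynomials in place of band-limited functions. All functions in this section may be taken real. Let $\Pi_j$ be the space of polynomials of degree at most $j$, and let $\mathcal H_j=\{p\in\Pi_j:\A p=0\}$.

\begin{lemma}\label{lem:dirichlet}
For every $p\in\Pi_j$ and $r>0$ there is $\tilde p\in\mathcal H_j$ with $\tilde p=p$ on $\partial B_r$.
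\end{lemma}

\begin{proof}
The classical argument for the Laplacian applies. The linear map $q\mapsto\A((r^2-|\x|^2)q)$ sends $\Pi_{j-2}$ into itself. It is injective by \eqref{eq:ballmax}, and hence surjective. Choose $q$ with image $\A p$, and put $\tilde p=p-(r^2-|\x|^2)q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:harmonic}]
For $r<r_0$, put $e_j(r)=\inf_{p\in\mathcal H_j}\sup_{B_r}|u-p|$. We claim that
\begin{equation}\label{eq:localstep}
 e_j((1-h)r)\le C(jh)^{-\theta}e_j(r)\qquad(0<h\le1/2,\ j\ge1).
\end{equation}
By homogeneity we may take $r=1$. Let $v=u-p$ with $p\in\mathcal H_j$, and let $M=\sup_{B_1}|v|$. Multiply $v$ by a cutoff supported in $B_1$ and equal to $1$ on $B_{1-h/4}$. By non-expansion, $\A$ annihilates the product in $B_{1-h/4}$. Lemma~\ref{lem:holder}, with radius $h/2$, shows that $v$ is $\theta$-H\"older on $\overline{B_{1-h}}$ with constant $Ch^{-\theta}M$.

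By Jackson's theorem for algebraic polynomials, there is $q\in\Pi_j$ with $|v-q|\le C(jh)^{-\theta}M$ on $\overline{B_{1-h}}$. Let $\tilde q\in\mathcal H_j$ agree with $q$ on $\partial B_{1-h}$. By \eqref{eq:ballmax}, the same bound holds for $v-\tilde q$. Taking the infimum over $p$ proves \eqref{eq:localstep}.

Choose $h=C_1/j$, with $C_1$ so large that the factor in \eqref{eq:localstep} is at most $1/2$. Iteration gives
\[
 e_j(sr)\le2s^{cj}\sup_{B_r}|u|\qquad(0<s<1,\ j\ge2C_1).
\]
So on every ball $B_{sr}$, the function $u$ is approximated by polynomials at a geometric rate. By Bernstein's theorem, it is real analytic there.

Now let $r_0=\infty$ and $|u|\le C(1+|\x|)^d$. Fix $j\ge2C_1$ with $cj>d$. For every $r_1>0$ we have $e_j(r_1)\le C(r_1/r)^{cj}(1+r)^d\to0$ as $r\to\infty$. Thus $u$ agrees with an element of $\mathcal H_j$ on every ball, and so it is a polynomial.
\end{proof}

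\section{Proof of Theorem \ref{thm:potential}}\label{sec:potential}

\subsection{Unbounded functions}
Let $\A$ be as in Theorem~\ref{thm:quant}. Let $\chi_r=\chi(\cdot/r)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and $\chi=1$ on $B_1$. By \eqref{eq:size}, $\|H_t\chi_r-\chi_r\|_\infty\le Ct/r^2$. So the positive functional $f\mapsto H_tf(\x)$ on $X$ is integration against a probability measure. We use this measure to define $H_tf$ for Borel $f$.

If $g$ is smooth with bounded Hessian, then
\begin{equation}\label{eq:moment}
 \|H_tg-g\|_\infty\le Ct\|\nabla^2g\|_\infty;\qquad\text{in particular,}\quad H_t(|\cdot-\x|^2)(\x)\le Ct .
\end{equation}
To see this, apply \eqref{eq:size} to $\chi_rg$ and note that $\limsup_{r\to\infty}\|\nabla^2(\chi_rg)\|_\infty\le C\|\nabla^2g\|_\infty$. Fatou's lemma gives the second bound, and dominated convergence then gives the first.

By \eqref{eq:entire} and Cauchy's estimates,
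\begin{equation}\label{eq:space}
 \|\nabla^lH_tg\|_\infty\le C_lt^{-l/2}\|g\|_\infty\qquad(l\ge0).
\end{equation}
The bounds \eqref{eq:time}, \eqref{eq:entire} and \eqref{eq:space} are stable under pointwise limits of functions with $|g|\le1$. So they hold for all bounded Borel $g$.

\begin{lemma}\label{lem:unbounded}
Let $0<\beta<2$, and let $f$ be continuous with $|f(\x)|\le C_f(1+|\x|)^\beta$. Then $[f]_\beta\sim\sup_{t>0}t^{-\beta/2}\|H_tf-f\|_\infty$, with constants independent of $C_f$.
\end{lemma}

\begin{proof}
Let $M$ denote the supremum. Let $g$ be the convolution of $f$ with an even mollifier at scale $\sqrt t$. The second derivatives of the mollifier are even and have integral zero. Hence $\|f-g\|_\infty\le C[f]_\beta t^{\beta/2}$ and $\|\nabla^2g\|_\infty\le C[f]_\beta t^{\beta/2-1}$. By \eqref{eq:moment}, $M\le C[f]_\beta$.

Conversely, let $M<\infty$ and $t_j=2^{-j}T$. Then $f-H_Tf=\sum_{j\ge1}H_{t_j}(f-H_{t_j}f)$. By \eqref{eq:space},
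\[
 \|S_\z(f-H_Tf)\|_\infty\le CM\sum_{j\ge1}t_j^{\beta/2}\min\big(1,|\z|^2/t_j\big)\le CM|\z|^\beta .
\]
It remains to show that $S_\z H_Tf(\x)\to0$ as $T\to\infty$, for fixed $\x$ and $\z$.

Let $\sqrt T\ge1+|\x|+|\z|$. Write $f=\sum_{j\ge0}f_j$, where $f_0$ is the restriction of $f$ to $B_{4\sqrt T}$, and $f_j$, $j\ge1$, is its restriction to $\{2^{j+1}\sqrt T\le|\y|<2^{j+2}\sqrt T\}$. By \eqref{eq:moment} and Chebyshev's inequality, $|H_Tf_j|\le C4^{-j}\|f_j\|_\infty$ on $B_{2\sqrt T}$. The Landau--Kolmogorov inequality and \eqref{eq:space} then give
\[
 T|\nabla^2H_Tf_j|\le C_l4^{-j(1-2/l)}\|f_j\|_\infty\qquad\text{on }B_{2\sqrt T}.
\]
Choose $l$ with $2(1-2/l)>\beta$. Since $\|f_j\|_\infty\le CC_f(2^j\sqrt T)^\beta$, summation over $j$ gives $|S_\z H_Tf(\x)|\le CC_f|\z|^2T^{\beta/2-1}\to0$.
\end{proof}

\subsection{The Schr\"odinger semigroup}
By \eqref{eq:moment}, $H_t$ preserves $C_0(\R^N)$. So it is the semigroup of a Feller process $Y_t$, and we define
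\[
 K_tf(\x)=\mathbb E_\x\Big[e^{-\int_0^tV(Y_s)\,ds}f(Y_t)\Big].
\]
Clearly $0\le K_t\le H_t$. For bounded $V$, we have Duhamel's formula and its consequence for $f=1$:
\begin{equation}\label{eq:duhamel}
 H_tf-K_tf=\int_0^tK_s(VH_{t-s}f)\,ds,\qquad\int_0^\infty K_sV\,ds\le1 .
\end{equation}
The next proof is the standard one for absorption semigroups; compare \cite{AB}.

\begin{lemma}\label{lem:Kanalytic}
For bounded Borel $g$, the function $t\mapsto K_tg(\x)$ is smooth on $(0,\infty)$, and $|\partial_tK_tg(\x)|\le Ct^{-1}\|g\|_\infty$. The constant does not depend on $V$.
\end{lemma}

\begin{proof}
Suppose first that $V$ is bounded. Then $t\mapsto K_tg(\x)$ is continuous by \eqref{eq:duhamel}. For $\operatorname{Re}\lambda>0$, let $G_\lambda$ and $G^V_\lambda$ be the Laplace transforms of $H_t$ and $K_t$, acting on bounded Borel functions. Lemma~\ref{lem:resolvent} bounds the total variation of the kernel of $G_\lambda$, so $\|G_\lambda\|\le C/|\lambda|$. By \eqref{eq:duhamel},
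\[
 G_\lambda^Vg=G_\lambda g-G_\lambda^V(VG_\lambda g),\qquad\text{and hence}\qquad \|G_\lambda^V\|\le2\|G_\lambda\|\le C/|\lambda| .
\]
The resolvent identity and the Neumann series extend $G_\lambda^V$, with a bound of the same form, to a sector $|\arg\lambda|<\pi/2+c$. By Laplace inversion \cite[Theorem 2.6.1]{ABHN}, $K_tg(\x)$ extends holomorphically in $t$ to a fixed sector, where it is bounded by $C\|g\|_\infty$.

For general $V$, apply this to $\min(V,j)$, let $j\to\infty$, and use Montel's theorem. Cauchy's estimate gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:potential}]
As in \cite{dLT,H}, we compare $K_t$ with $H_t$. Let $M=\|fm^\beta\|_\infty$. By \eqref{eq:rho}, $f$ has the growth required in Lemma~\ref{lem:unbounded}. By \eqref{eq:rho} and \eqref{eq:moment}, for $0<s<t$,
\[
 H_{t-s}|f|\le CM(\rho^\beta+t^{\beta/2})\le CM\big(\rho^\beta\mathbf 1_{\{\rho>\sqrt t\}}+2t^{\beta/2}\big).
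\]
Insert this into \eqref{eq:duhamel}, written for $\min(V,j)$. For the first term use $K_s\le H_s$ and \eqref{eq:rho}. For the second use the inequality in \eqref{eq:duhamel}. Letting $j\to\infty$, we get
\begin{equation}\label{eq:transfer}
 \|H_tf-K_tf\|_\infty\le CMt^{\beta/2}.
\end{equation}
Put
\[
 M_1=\sup_{t>0}t^{-\beta/2}\|K_tf-f\|_\infty,\qquad M_2=\sup_{t>0}t^{1-\beta/2}\|\partial_tK_tf\|_\infty .
\]
Lemma~\ref{lem:unbounded} and \eqref{eq:transfer} give $M+M_1\sim M+[f]_\beta$. It remains to show that $M_1\sim M_2$.

Fix $\x$ and let $u(t)=K_tf(\x)$. By \eqref{eq:transfer}, \eqref{eq:moment} and the continuity of $f$, we have $u(t)\to f(\x)$ as $t\to0$. Integration gives $M_1\le(2/\beta)M_2$.

If $M_1<\infty$, then $|u(t+s)-u(t)|\le M_1s^{\beta/2}$. For each $h>0$,
\[
 u(t)=\frac1h\int_t^{t+h}u(s)\,ds-\frac1h\int_0^hK_t(K_sf-f)(\x)\,ds .
\]
By Lemma~\ref{lem:Kanalytic}, $u$ is differentiable and $|u'(t)|\le M_1h^{\beta/2-1}+CM_1t^{-1}h^{\beta/2}$. The choice $h=t$ gives $M_2\le CM_1$.
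\end{proof}

\begin{remark}\label{rem:RH}
We verify \eqref{eq:rho} in the setting of \cite{H}. Let $\A=\Delta_k$ and $0\not\equiv V\in{\rm RH}^q(dw)$, with $q>\max(1,\NN/2)$. Let $\rho=1/m$ be the critical radius, and let $0<\beta\le\gamma=2-\NN/q$. The first condition in \eqref{eq:rho} follows from \cite[Lemma 3.3]{H}.

For $s\le t$, cover $\{\rho>\sqrt t\}$ by balls $B=B(\z,\sqrt s)$ of bounded overlap with $\rho(\z)>\sqrt t$. On such a ball $\rho\le C\rho(\z)$, and \cite[Lemma 3.2]{H} gives
\[
 \frac1{w(B)}\int_BV\rho^\beta\,dw\le\frac Cs\Big(\frac{\sqrt s}{\rho(\z)}\Big)^\gamma\rho(\z)^\beta\le Cs^{\beta/2-1}.
\]
Summing over the balls against the Gaussian bound \cite[Theorem 2.2]{H}, we obtain $H_s(V\rho^\beta\mathbf 1_{\{\rho>\sqrt t\}})\le Cs^{\beta/2-1}$. Integration in $s$ gives the second condition.
\end{remark}

\end{document}
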